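# Constant vanishing cycles and smoothness of the critical locus: the weighted homogeneous case and the case without moduli

Claude

*Autonomous unpublished manuscript*

## Abstract.

Fernández de Bobadilla conjectured that the critical locus of a holomorphic function is smooth when it is a curve along which the vanishing cycles are constant. We consider the same question for a critical locus of any dimension, and settle it for all weighted homogeneous polynomials: in suitable coordinates, such a polynomial is an isolated singularity in fewer variables.

The same conclusion holds for an arbitrary germ as soon as it holds at one point of the critical locus, for instance when the transversal singularity is simple. Nothing is assumed about the number of variables, the multiplicity, or the equations of the critical locus.

The proof uses the powers of a transversal Laplacian. These operators exist only locally, along the smooth part of the critical locus. We show that they nevertheless define global sections of the Hodge filtration on the vanishing cycles.

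**AMS Classification 2020:** 32S25, 32S30, 32S35, 14F10.

**Key Words:** Hypersurface, Non-isolated Singularity, Vanishing Cycles, Hodge Module, Equisingularity.

## Introduction.

### 0.1.

Let $f:(\mathbb C^n,0)\to(\mathbb C,0)$ be a holomorphic germ with critical locus $\Sigma$. When $\Sigma$ is smooth, the vanishing cycles of $f$ are constant along $\Sigma$ exactly when the transversal slices form a $\mu$-constant family. This article asks whether the smoothness is automatic.

**Question.** *If the vanishing cycles of $f$ are constant along $\Sigma$, is $\Sigma$ smooth?*

When $\Sigma$ is a curve, this is the conjecture that Fernández de Bobadilla made in connection with Lê's conjecture [Bo.06]. It was studied in [Ma.14], and special cases are proved in [H.M.15] and [Si.16].

In higher dimension, Lê and Massey [L.M.06] obtain smoothness when the lowest Betti number of the Milnor fibre equals the top Lê number. That condition already involves the multiplicity of $\Sigma$. Massey [Ma.19] studies the constancy of the vanishing cycles under the assumption that $\Sigma$ is smooth.

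### 0.2.

Hodge theory gives a first constraint on $\Sigma$. The lowest piece of the Hodge filtration on the vanishing cycles is a cyclic module, and this leads to normality, as in the work of Schnell and Yang on centres of minimal exponent [S.Y.23]. Duality shows that $\Sigma$ is also a rational homology manifold.

In dimension at least two these properties do not imply smoothness: quotient singularities and many Brieskorn varieties have them. We shall therefore use every level of the Hodge filtration.

### 0.3. The standard hypotheses.

Let $X$ be an open ball centred at the origin of $\mathbb C^n$, or $\mathbb C^n$ itself. Let $f:X\to\mathbb C$ be a non-constant holomorphic function whose reduced critical locus $\Sigma$ contains $0$. Denote by $F_x$ the Milnor fibre of $f$ at $x$. We assume:

* (i) $\Sigma$ is contractible and contained in $f^{-1}(0)$.
* (ii) For every $i$, the sheaf of vanishing cycles with stalks $\widetilde H^i(F_x,\mathbb Q)$ is locally constant on $\Sigma$.

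We say that $f$ is **a product at** $p\in\Sigma$ if there are local coordinates $(\sigma,z)$ at $p$ in which $f=G(z)$, where $G$ has an isolated critical point. Then $\Sigma$ is smooth at $p$.

#### 0.3.1. Remarks.

* For a germ, (i) holds on any small ball.
* Let $f$ be a weighted homogeneous polynomial; the weights are always taken positive. If (ii) holds near $0$, then the standard hypotheses hold on $X=\mathbb C^n$.
* Only rational coefficients occur in (ii).

### 0.4. The results.

#### 0.4.1. Theorem 1.

*Under the standard hypotheses, suppose that $f$ is a product at one point of $\Sigma$. Then $\Sigma$ is smooth, and $f$ is a product at every point of $\Sigma$.*

A weight argument shows that the transversal singularity of a weighted homogeneous polynomial satisfying (ii) cannot vary. This answers the Question for that whole class.

#### 0.4.2. Theorem 2.

*Let $f$ be a weighted homogeneous polynomial whose rational vanishing cycles are constant along its critical locus $\Sigma$. Then $\Sigma$ is smooth and $f$ is a product at the origin. If $f$ is homogeneous, the coordinates can be chosen linear.*

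#### 0.4.3. Theorem 3.

*Under the standard hypotheses, suppose that at one smooth point of $\Sigma$ the transversal singularity is simple, that is, of type $A$, $D$ or $E$. Then $\Sigma$ is smooth, and $f$ is right equivalent at the origin to the corresponding normal form.*

We do not settle the Question for germs whose transversal singularity varies in moduli.

The article is organized as follows.

1. Definitions and reminders.
2. The filtration $V$ under the standard hypotheses.
3. The case of a weighted homogeneous polynomial.
4. Construction of global transversal coordinates.
5. The powers of the transversal Laplacian.
6. Applications and some examples to conclude.

## 1. Definitions and reminders.

### 1.1.

We write $\mathcal O=\mathcal O_X$. Let $I$ be the ideal of $\Sigma$ and $J$ the Jacobian ideal of $f$. Let $U$ be the smooth part of $\Sigma$ and $N$ its normal bundle in $X$.

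Consider $\mathcal B=\mathcal O[u,u^{-1}]\,e$, where the symbol $e$ is differentiated like $e^{-f/u}$. For a vector field $\theta$ this means
$$\theta(gu^je)=(\theta g-u^{-1}g\,\theta f)\,u^je,\qquad u\partial_u(gu^je)=(j+u^{-1}f)\,gu^je .$$
This is M. Saito's algebraic microlocalization of the graph module of $f$, with $u=\partial_t^{-1}$ and $u\partial_u=\partial_tt$. Put $F_p\mathcal B=u^{-p}\mathcal O[u]\,e$.

### 1.2.

The microlocal $V$-filtration of $\mathcal B$ has the following properties [Sa.94, §2].

* It is an exhaustive decreasing filtration by $\mathcal D_X[u\partial_u]$-submodules, discretely indexed by $\mathbb Q$.
* We have $uV^\alpha=V^{\alpha+1}$, and $u\partial_u-\alpha$ is nilpotent on $\mathrm{Gr}_V^\alpha$.
* Up to a shift of $F$ on each summand, $\bigoplus_{0\le\alpha<1}(\mathrm{Gr}^\alpha_V,F)$ is the filtered $\mathcal D_X$-module of the mixed Hodge module of vanishing cycles of $f$. The summands are the generalized eigenspaces of the monodromy.

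The construction commutes with changes of coordinates, with rescaling of $f$ and $u$, and with adding variables on which $f$ does not depend.

Let $V^\alpha\mathcal O$ be the image of $F_0\cap V^\alpha$ in $F_0/F_{-1}=\mathcal O$. These are coherent ideals, and their graded pieces are
$$\mathrm{gr}^\alpha\mathcal O=\mathrm{Gr}^F_0\,\mathrm{Gr}_V^\alpha .$$
For a vector field $\theta$, the operator $u\theta$ preserves $F_0$ and acts on $F_0/F_{-1}$ as multiplication by $-\theta f$. Hence $J\cdot V^\alpha\mathcal O\subset V^{\alpha+1}\mathcal O$.

### 1.3.

Suppose $\Sigma$ irreducible. Let $(\mathcal M,F)$ be the filtered $\mathcal D_X$-module of its intersection complex, indexed so that $F_{-1}\mathcal M=0\ne F_0\mathcal M$. We use the following facts ([Sa.88], [Sa.90], [Sa.91]).

* The module $\mathcal M$ has only scalar endomorphisms, and no non-zero local section supported on $\Sigma\setminus U$.
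* $\mathrm{Gr}^F\mathcal M$ is coherent over $\mathrm{Gr}^F\mathcal D_X=\mathcal O[\xi_1,\dots,\xi_n]$. Over $U$ it equals $\mathrm{Sym}(N)\otimes F_0\mathcal M$, and a vector field acts through its image in $N$.
* If $\pi:\widetilde\Sigma\to\Sigma$ is a resolution, then $F_0\mathcal M\simeq\pi_*\omega_{\widetilde\Sigma}$.

### 1.4.

Suppose that a mixed Hodge module has no non-zero subobject or quotient supported on a hypersurface $\{g=0\}$. Then its Hodge filtration is determined by its $\mathcal D$-module together with the Hodge filtration on $\{g\ne0\}$. This follows from the formula in terms of the $V$-filtration along $g$; see [Sa.88, 3.2.2–3.2.3] and [Sa.90, §2].

## 2. The filtration $V$ under the standard hypotheses.

The standard hypotheses are assumed until the end of section 5.

### 2.1. Lemma.

*The space $\Sigma$ has pure dimension $d$, and $U$ is connected. The intersection complex of $\Sigma$ is $\mathbb Q_\Sigma[d]$, and the perverse sheaf of vanishing cycles is $\mathbb Q_\Sigma^{\,\mu}[d]$ for some $\mu\geq1$.*

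*Proof.* At a general point of a component of dimension $d'$, this perverse sheaf is a non-zero local system placed in degree $-d'$. By (i) and (ii), all components have the same dimension $d$ and the sheaf is $\mathbb Q^{\,\mu}_\Sigma[d]$.

It is self-dual. So both it and its dual satisfy the strict support condition, and it is the intermediate extension of its restriction to $U$.

The stalk in degree $-d$ of the intersection complex counts the local branches. Hence $\Sigma$ is locally irreducible, and $U$ is connected. ∎

We put $c=n-d$.

### 2.2. Lemma.

*Suppose that $f$ is a product at one point of $\Sigma$, or that $f$ is a weighted homogeneous polynomial and $X=\mathbb C^n$. Then the variation of mixed Hodge structure defined on $U$ by the vanishing cycles is constant.*

*Proof.* Its local system is constant. In the first case the Hodge filtration is flat on a non-empty open subset of $U$, hence on all of $U$.

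In the second case the variation is algebraic, and so admissible. An admissible variation with constant local system on a connected algebraic variety is constant, by the theorem of the fixed part [S.Z.85]. ∎

**From now on we are in one of the two cases of this lemma.**

### 2.3.

By 1.4, 2.1 and 2.2, the filtered module of vanishing cycles is the tensor product of $(\mathcal M,F)$ with a filtered vector space. Choose a basis $h_1,\dots,h_\mu$ of this space, adapted to the filtration and to the generalized eigenspaces of the monodromy. Use the powers of $u$ to identify the $\mathrm{Gr}^\alpha_V$ whose indices differ by integers.

We obtain rational numbers $\alpha_1\le\dots\le\alpha_\mu$ such that
$$\mathrm{Gr}^\alpha_V=\bigoplus_{\alpha_j\equiv\alpha\ (\mathbb Z)}\mathcal M\,h_j,\qquad F_p\,\mathrm{Gr}^\alpha_V=\bigoplus_{\alpha_j\equiv\alpha\ (\mathbb Z)}F_{p+\alpha-\alpha_j}\mathcal M\;h_j. \tag{1}$$

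### 2.4. Proposition.

1. *A section of $\mathcal B$ on $X$ which lies in $V^\alpha$ near every point of $U$ lies in $V^\alpha$ everywhere.*
2. *We have $e\in V^{\alpha_1}$ and $V^{>\alpha_1}\mathcal O=I$. The class of $e$ is $m_0h_1$, where $m_0$ generates $F_0\mathcal M\simeq\mathcal O_\Sigma$.*
3. *The space $\Sigma$ is normal. Every holomorphic function on $U$ extends to $X$.*

*Proof.* Locally the section in 1) lies in some $V^\gamma$. If $\gamma<\alpha$, its class in $\mathrm{Gr}_V^\gamma$ is supported on $\Sigma\setminus U$. That class is zero by (1) and 1.3. Repeating this proves 1).

By (1), $F_0\mathrm{Gr}^\alpha_V=0$ for $\alpha<\alpha_1$. So $F_0\subset V^{\alpha_1}$ and $F_{-1}\subset V^{\alpha_1+1}$. Thus the class of $e$ generates the $\mathcal O$-module $F_0\mathrm{Gr}_V^{\alpha_1}$.

This module is a sum of copies of $\pi_*\omega_{\widetilde\Sigma}$, which is torsion free of rank one on $\Sigma$. So there is a single copy, and it is isomorphic to $\mathcal O_\Sigma$. This gives 2).

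Finally, $\pi_*\omega_{\widetilde\Sigma}$ is a module over the normalization of $\mathcal O_\Sigma$. Since it is free of rank one over $\mathcal O_\Sigma$, the space $\Sigma$ is normal. Functions therefore extend from $U$ to $\Sigma$, and then to the Stein manifold $X$. ∎

### 2.5.

Let $e_j\in\mathrm{gr}^{\alpha_j}\mathcal O$ be the class of $m_0h_j$. By Cartan's theorem B, it is the class of a function $g_j\in\Gamma(X,V^{\alpha_j}\mathcal O)$. Over $U$, formula (1) gives
$$\mathrm{gr}\,\mathcal O=\bigoplus_j\mathrm{Sym}(N)\,e_j . \tag{2}$$
Here $N$ has degree one, and multiplication by $-\theta f$ acts as the image of $\theta$ in $N$. We put
$$\mathcal E=\mathrm{gr}\,\mathcal O\,/\,N\cdot\mathrm{gr}\,\mathcal O=\bigoplus_j\mathcal O_U\,e_j .$$

Near a point of $U$, choose coordinates $(\sigma,z)$ with $\Sigma=\{z=0\}$. Let $J_z$ be the ideal generated by the $\partial f/\partial z_l$.

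The characteristic cycle of the vanishing cycles is $\mu$ times the conormal bundle of $U$. This is one of the equivalent conditions for the slices $\sigma=\text{const}$ to form a $\mu$-constant family with no other critical points ([L.M.06], [Ma.19]). So $J_z$ defines $\Sigma$ as a set, and $\mathcal O/J_z$ is free of rank $\mu$ over $\mathbb C\{\sigma\}$.

### 2.6. Lemma.

*In such a chart:*

1. *$J_z\cap V^\alpha\mathcal O=J_z\cdot V^{\alpha-1}\mathcal O$, and $\mathrm{gr}(\mathcal O/J_z)=\mathcal E$;*
2. *$V^{>\alpha_\mu}\mathcal O\subset J_z$;*
3. *$\partial f/\partial\sigma_i\in V^{>\alpha_1+1}\mathcal O$.*

*Proof.* Suppose that $\sum a_l\,\partial f/\partial z_l\in V^\alpha\mathcal O$, with all $a_l\in V^\gamma\mathcal O$ and $\gamma<\alpha-1$. By (2), the classes of the $a_l$ form a relation for a regular sequence. Subtracting Koszul relations increases $\gamma$. After finitely many steps we obtain 1).

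By 1), the quotient $\mathcal O/(J_z+V^{>\alpha_\mu}\mathcal O)$ is free of rank $\mu$ over $\mathbb C\{\sigma\}$. So is $\mathcal O/J_z$, and 2) follows.

Assertion 3) holds because $\partial/\partial\sigma_i$ has image zero in $N$. ∎

### 2.7. Lemma.

*The function $f$ is a product at $p\in U$ if and only if $J=J_z$ at $p$. If this holds at one point of $U$, it holds at all of them.*

*Proof.* Suppose that $f$ is a product at $p$. The vector fields killing $f$, together with the $\partial/\partial z_l$, then generate the tangent sheaf. Hence $J=J_z$.

Conversely, if $J=J_z$, then $f$ is killed by vector fields of the form $\partial/\partial\sigma_i-\sum a_{il}\,\partial/\partial z_l$. Integrating them one after another makes $f$ independent of $\sigma$.

The classes of the $\partial f/\partial\sigma_i$ are sections of the vector bundle $\mathcal O/J_z$. So the condition $J=J_z$ is open and closed in the connected manifold $U$. ∎

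## 3. The case of a weighted homogeneous polynomial.

In this section $X=\mathbb C^n$ and $Ef=f$, where $E=\sum w_ix_i\,\partial/\partial x_i$ has positive rational weights. An integer multiple of $E$ generates an action of $\mathbb C^*$.

### 3.1. Proposition.

*The polynomial $f$ is a product at every point of $U$.*

We need two lemmas.

### 3.2. Lemma.

*The derivation $E$ preserves the ideals $V^\alpha\mathcal O$, and $Ee_j=(\alpha_j-\alpha_1)\,e_j$.*

*Proof.* Let $\mathbb C^*$ act on $\mathcal B$, with $u$ of weight one and $e$ of weight zero. The action preserves $F$ and $V$. Its infinitesimal generator is $\Theta=E+u\partial_u$, where $E$ acts through the $\mathcal D$-module structure. On $F_0/F_{-1}=\mathcal O$, the operator $\Theta$ is the derivation $E$.

On $\mathrm{Gr}^\alpha_V$ we have $\Theta=E+\alpha+\nu$, with $\nu$ nilpotent and $\mathcal D$-linear. So $\nu$ is a constant matrix in the basis $(h_j)$. The equation $\Theta e=0$ reads
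$$(Em_0+\alpha_1m_0)\,h_1+m_0\,\nu h_1=0 .$$
Thus $h_1$ is an eigenvector of $\nu$. It follows that $\nu h_1=0$ and $Em_0=-\alpha_1m_0$.

On the finite dimensional space spanned by the $m_0h_j$ in $\mathrm{Gr}^\alpha_V$, we therefore have $\Theta=\alpha-\alpha_1+\nu$. Since $\Theta$ comes from an action of $\mathbb C^*$, it is semisimple there. Hence $\nu=0$, and the lemma follows. ∎

### 3.3. Lemma.

*A holomorphic $1$-form $\eta$ on $U$ which is homogeneous of negative weight is zero.*

*Proof.* By 2.4, the sheaf $\pi_*\omega_{\widetilde\Sigma}$ is reflexive. So all $d$-forms on $U$ extend to $\widetilde\Sigma$, locally on $\Sigma$. By Kebekus and Schnell [K.S.21, Theorem 1.4], this implies the same for forms of lower degree. Thus $\eta$ extends to $\widetilde\Sigma$.

Let $\gamma:D\to U$ be a holomorphic disc. The map $\mathbb C\times D\to\Sigma$, $(\lambda,\tau)\mapsto\lambda\cdot\gamma(\tau)$, lifts to $\widetilde\Sigma$ outside a discrete set. So the pull-back of $\eta$ is holomorphic.

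The coefficient of $d\tau$ in this pull-back is $\lambda^k\eta(\gamma'(\tau))$ with $k<0$. Hence $\eta(\gamma')=0$ for every disc $\gamma$. ∎

### 3.4. Proof of Proposition 3.1.

Consider the maps $J\cap V^\beta\mathcal O\to\mathcal E^\beta$. They do not depend on a chart. If they all vanish, then $J=J_z$ by 2.6, and we conclude by 2.7.

Otherwise let $\beta$ be the least index for which this map is non-zero somewhere on $U$. By 2.6 we have $\beta>\alpha_1+1$, and $J\subset J_z+V^\beta\mathcal O$ in every chart. So we can write
$$\frac{\partial f}{\partial\sigma_i}\equiv\sum_l a_{il}\frac{\partial f}{\partial z_l}\pmod{V^\beta\mathcal O}.$$
The sum lies in $V^{>\alpha_1+1}\mathcal O$. By 2.6 we may therefore take $a_{il}\in V^{>\alpha_1}\mathcal O=I$. Put $\theta_i=\partial/\partial\sigma_i-\sum_l a_{il}\,\partial/\partial z_l$.

Every vector field $\tau$ on $U$ is thus locally the restriction of a vector field $\theta$ with $\theta f\in V^\beta\mathcal O$. Define $\kappa(\tau)$ to be the class of $\theta f$ in $\mathcal E^\beta$.

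This class does not depend on the choice of $\theta$. Indeed, if $\theta$ vanishes on $U$, then $\theta=\sum b_i\theta_i+\sum c_l\,\partial/\partial z_l$ with $b_i\in I$. So $\theta f\in J_z+V^{>\beta}\mathcal O$, and its class is zero.

We can therefore write
$$\kappa=\sum_{\alpha_j=\beta}\eta_j\otimes e_j,$$
with holomorphic $1$-forms $\eta_j$ on $U$. Since $J=J_z+\sum\mathcal O\,\theta_if$, the choice of $\beta$ gives $\kappa\ne0$.

Now $[E,\theta]$ restricts to $[E,\tau]$, and $[E,\theta]f=E(\theta f)-\theta f$. Hence $\kappa([E,\tau])=(E-1)\kappa(\tau)$. By 3.2 this means
$$\mathcal L_E\,\eta_j=(1+\alpha_1-\beta)\,\eta_j .$$
This weight is negative. So $\kappa=0$ by 3.3, a contradiction. ∎

## 4. Construction of global transversal coordinates.

In sections 4 and 5 we suppose that $f$ is a product at one point of $\Sigma$. By 2.7 it is then a product at every point of $U$.

### 4.1.

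We use the splitting lemma, finite determinacy and the connectedness of $U$. They give a single polynomial $h(y_1,\dots,y_k)\in(y)^3$, with an isolated critical point, such that every point of $U$ has coordinates $(\sigma,x,y)$ in which
$$f=q(x)+h(y),\qquad q(x)=\tfrac12\,(x_1^2+\dots+x_{c-k}^2).$$
We call these **normal coordinates**, and write $z=(x,y)$ and $G=q+h$. The cases $k=0$ and $k=c$ are allowed.

The functions $x$ have no reason to be global, since the bundle $N$ need not be trivial. We shall globalize the functions $y$, up to arbitrarily high order.

### 4.2. Lemma.

*There are functions $Y_1,\dots,Y_k\in\Gamma(X,I)$ such that every point of $U$ has normal coordinates with $Y_i\equiv y_i \pmod J$.*

*Proof.* Let $\mathcal A=(\mathcal O/J)|_U$. The vector fields killing $f$ preserve $J$, so they act on $\mathcal A$. Let $\mathcal A^\nabla$ be the subsheaf which they annihilate.

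In normal coordinates these vector fields are generated by the $\partial/\partial\sigma_i$ and by the Koszul relations between the $\partial G/\partial z_l$. The Koszul relations have coefficients in $J$, so they act by zero. Hence $\mathcal A^\nabla$ is a local system, equal in each normal chart to $\mathbb C\{z\}/(\partial G)$.

*This local system is constant.* In a normal chart the ideals $V^\alpha\mathcal O$ come from the $z$-space. So $\mathrm{gr}\,\mathcal A^\nabla$ is the common kernel of the $\partial/\partial\sigma_i$ in $\mathrm{gr}\,\mathcal A=\mathcal E$. These vector fields kill $e$, hence $m_0$, hence all the $e_j$. Therefore $\mathrm{gr}\,\mathcal A^\nabla=\bigoplus\mathbb Ce_j$, and $\mathcal A^\nabla$ is an iterated extension of constant local systems.

Since $\Sigma$ is normal, $H^1(U,\mathbb Q)=IH^1(\Sigma,\mathbb Q)$. By 2.1 this equals $H^1(\Sigma,\mathbb Q)=0$. So the extensions split.

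*Every section of $\mathcal A$ over $U$ comes from a function on $X$.* Its leading term is $\sum a_je_j$, with $a_j$ holomorphic on $U$. Extend the $a_j$ to $X$ by 2.4 and subtract $\sum a_jg_j$. By 2.6, finitely many such steps reduce the section to zero.

Now take the classes of the $y_i$ in one normal chart. Extend them to sections of $\mathcal A^\nabla$ over $U$, and lift these to functions $Y_i$ on $X$. Let $U_0$ be the set of points of $U$ having normal coordinates with $y\equiv Y \pmod J$. It is open and non-empty. We show that it is closed.

Let $(\sigma,z)$ be a normal chart along a connected open set $\Omega\subset U$. Suppose that $\Omega$ contains a point $p'\in U_0$, and let $(\sigma',z')$ be the corresponding normal coordinates at $p'$. On the slice $\sigma=\sigma(p')$ we have $z'=\varphi(z)$, where $\varphi$ is an automorphism of the germ $G$.

Then $(\sigma,\varphi(z))$ is a normal chart at every point of $\Omega$. The classes of $\varphi(z)$ and of $z'$ belong to $\mathcal A^\nabla$ and agree on the slice, so they are equal near $p'$. By continuation along $\Omega$ we get $\Omega\subset U_0$. Thus $U_0=U$. ∎

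### 4.3.

Given such a tuple $Y$, let $\mathfrak m$ be the ideal generated by the $Y_i$. Let $\mathfrak j\subset\mathfrak m^2$ be the ideal generated by the $(\partial h/\partial y_i)(Y)$. The next statement is a version, with parameters in $U$, of Tougeron's argument on perturbations in the square of the Jacobian ideal [To.68].

**Proposition.** *For every integer $a\ge0$ there are functions $Y_1,\dots,Y_k\in\Gamma(X,I)$ with the following property. Every point of $U$ has coordinates $(\sigma,x,Y)$, with $\Sigma=\{x=Y=0\}$, in which*
$$f=q(x)+h(Y)+R(\sigma,Y),\qquad R\in\mathfrak m^a\mathfrak j^2. \tag{3}$$
*The differentials $dY_i$ along $\Sigma$ do not depend on $a$.*

*Proof.* We argue by induction on $a$.

*The case $a=0$.* Take $Y$ and the normal coordinates given by 4.2. Then $(\sigma,x,Y)$ are coordinates, and Taylor's formula gives $f-h(Y)\in J^2$.

Apply the Morse lemma in the variables $x$, with parameters $(\sigma,Y)$. It gives
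$$f=q(\tilde x)+h(Y)+R(\sigma,Y),$$
where the $\tilde x_i$ generate the same ideal as the $\partial f/\partial x_i$ taken at fixed $(\sigma,Y)$.

These derivatives are congruent to the $x_i$ modulo $(\partial h(y))$. Also $\partial h(Y)-\partial h(y)\in IJ$. Nakayama's lemma then gives $J=(\tilde x)+\mathfrak j$. Restricting $f-h(Y)$ to $\tilde x=0$, we obtain $R\in\mathfrak j^2$.

*The leading term of $R$ is global.* Assume (3) for some $a$. Choose polynomials $\rho_l$ whose classes form a basis of $\mathfrak m^a\mathfrak j^2/\mathfrak m^{a+1}\mathfrak j^2$, computed in $\mathbb C\{Y\}$. We can take them of the form
$$\rho_l=\sum_i b_{li}\,\partial h/\partial y_i,$$
with polynomials $b_{li}\in\mathfrak m^a\mathfrak j$. In each chart we have
$$R\equiv\sum_l r_l(\sigma)\,\rho_l(Y)\pmod{\mathfrak m^{a+1}\mathfrak j^2}$$
for unique functions $r_l$ on $U$.

Let $(\sigma',x',Y)$ be a second chart satisfying (3), with remainder $R'$. The vector field $\partial/\partial x_i'$ kills $Y$. So $x_i'=\partial f/\partial x'_i$ lies in the ideal $(x,\partial R/\partial\sigma)$.

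On $\{x=0\}$ we therefore have $q(x')\in\mathfrak m^{a+1}\mathfrak j^2$ and $R=q(x')+R'(\sigma',Y)$. Hence both charts give the same functions $r_l$. These functions are thus defined on all of $U$, and they extend to $X$ by 2.4.

*The correction.* Put
$$Y_i'=Y_i+\sum_l r_l\,b_{li}(Y).$$
Since $Y'-Y\in\mathfrak j\subset\mathfrak m^2$, the differentials along $\Sigma$ are unchanged. So are the ideals $\mathfrak m$ and $\mathfrak j$. The second derivatives of $h$ vanish at $0$, so Taylor's formula gives
$$f=q(x)+h(Y')+S,\qquad S\in I\,\mathfrak m^a\mathfrak j^2 .$$
In the coordinates $(\sigma,x,Y')$, the critical point of $f$ with respect to $x$ satisfies $x=-\partial S/\partial x\in\mathfrak m^a\mathfrak j^2$. The critical value is therefore congruent to $h(Y')$ modulo $\mathfrak m^{a+1}\mathfrak j^2$. The Morse lemma with parameters gives (3) for $a+1$. ∎

## 5. The powers of the transversal Laplacian.

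### 5.1.

Put $g=f+\frac12\sum Y_i^2$. Every point of $\Sigma$ is critical for $g$, and the Hessian of $g$ along $\Sigma$ does not depend on the integer $a$ of 4.3.

In the coordinates of (3), this Hessian is the identity matrix in the variables $(x,Y)$. So it is non-degenerate on $N$. Let $Q\in\Gamma(U,\mathrm{Sym}^2N)$ be its inverse, a quadratic form on the conormal bundle. It is the restriction to that bundle of the symbol of the local operator
$$\Delta=\sum_i\frac{\partial^2}{\partial x_i^2}+\sum_i\frac{\partial^2}{\partial Y_i^2}.$$

### 5.2. Proposition.

*For every $m\ge0$ there is a section of $F_{2m}\mathcal M$ on $X$ whose class in $\mathrm{Gr}^F_{2m}\mathcal M$ equals $Q^mm_0$ over $U$.*

*Proof.* Consider first the model $\mathbb C^c$, with coordinates $(x,y)$. The operator $\Delta$ and the function $q+h$ are invariant under the orthogonal group in $x$. So there is a polynomial $P_m$ such that
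$$(u^2\Delta)^m\,e^{-(q+h)/u}=P_m\big(q(x),y,u\big)\,e^{-(q+h)/u}.$$
The point is that $x$ enters only through $q(x)$.

The module $V^{\alpha_1}/V^{>\alpha_1+2m}$ is holonomic and supported on $\Sigma$. So there is an integer $L$ such that, along $U$,
$$I^Le\subset V^{>\alpha_1+2m}.$$
The same $L$ works at every point of $U$, because the local model is the same.

Take $Y$ as in 4.3 with $a\ge L+2m$, and define the global section
$$v_m=P_m\big(f-h(Y),\,Y,\,u\big)\,e\ \in\ \Gamma(X,F_0\mathcal B).$$

In a chart (3) we have $f-h(Y)=q(x)+R$. So $v_m-(u^2\Delta)^me$ has coefficients in the ideal generated by the derivatives of $R$ of order at most $2m$. That ideal is contained in $I^L$. Hence, near every point of $U$,
$$u^{-2m}v_m\equiv\Delta^me\pmod{V^{>\alpha_1}}. \tag{4}$$

The right side belongs to $V^{\alpha_1}$. By 2.4, $u^{-2m}v_m$ is therefore a section of $F_{2m}\cap V^{\alpha_1}$ on the whole of $X$.

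Take its class in $\mathrm{Gr}_V^{\alpha_1}$, and then the coefficient of $h_1$ in (1). This is a global section of $F_{2m}\mathcal M$. By (4) it equals $\Delta^mm_0$ near each point of $U$. ∎

### 5.3. Corollary.

*Every point $p_0\in\Sigma$ has a neighbourhood on which, for some constant $C>0$,*
$$|Q(\xi)|\le C\,\|\xi\|^2\qquad\text{for all }p\in U\text{ and }\xi\in N_p^*.$$

*Proof.* Let $\mathcal R=\mathcal O_{p_0}[\xi_1,\dots,\xi_n]$. Let $\mathcal S$ be the $\mathcal R$-algebra of germs at $p_0$ of sections of $\mathrm{Sym}(N)$ over $U$.

Restriction to $U$, followed by division by $m_0$, is an $\mathcal R$-linear map $(\mathrm{Gr}^F\mathcal M)_{p_0}\to\mathcal S$. Its image is finitely generated by 1.3. By 5.2 the image contains all the powers of $Q$.

Since $\mathcal R$ is noetherian, there is a relation
$$Q^m=a_1Q^{m-1}+\dots+a_m,$$
where $a_i\in\mathcal R$ can be taken homogeneous of degree $2i$ in $\xi$. The usual bound for the roots of a monic polynomial gives the inequality. ∎

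### 5.4. Proof of Theorem 1.

Fix $p_0\in\Sigma$, and let $H_p$ be the Hessian matrix of $g$ at $p$. For $p\in U$ it has rank $c$ and image $N_p^*$. By the definition of $Q$,
$$Q(H_pv)=H_p(v,v).$$

Let $\lambda>0$ be a singular value of the symmetric matrix $H_p$. Takagi's factorization gives a unit vector $v$ with $H_p(v,v)=\|H_pv\|=\lambda$. For $p$ near $p_0$, Corollary 5.3 gives $\lambda\le C\lambda^2$.

So the $c$ non-zero singular values of $H_p$ are all at least $1/C$. Letting $p$ tend to $p_0$, we find that $H_{p_0}$ has rank $c$.

Thus $c$ of the partial derivatives of $g$ have independent differentials at $p_0$. They vanish on $\Sigma$, which has pure codimension $c$. Hence $\Sigma$ is smooth at $p_0$.

So $U=\Sigma$, and $f$ is a product everywhere on $\Sigma$ by 2.7. ∎

## 6. Applications and some examples to conclude.

### 6.1. Proof of Theorem 2.

The standard hypotheses hold on $\mathbb C^n$. By Proposition 3.1, $f$ is a product at the points of $U$. By Theorem 1, it is a product at the origin.

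In particular there are vector fields killing $f$ whose values at $0$ span $T_0\Sigma$. If $f$ is homogeneous, their constant terms also kill $f$. So $f$ depends on only $c$ linear forms. ∎

### 6.2. Proof of Theorem 3.

Near the given point, the transversal slices form a $\mu$-constant family; this part of 2.5 uses only (ii). The family is induced from the miniversal unfolding of the simple singularity, by a map into the $\mu$-constant stratum.

For a simple singularity that stratum is a point [A.G.V.]. So $f$ is a product at the given point, and Theorem 1 applies. ∎

### 6.3. Example.

Hypothesis (ii) cannot be replaced by the constancy of the Euler characteristic, or of the zeta function of the monodromy.

Let $f$ be the determinant of $3\times3$ matrices. Then $\Sigma$ is the set of matrices of rank at most one, which is singular at $0$. At the other points of $\Sigma$, the function $f$ is a product, with $G$ the $2\times2$ determinant.

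The Milnor fibres have the homotopy types of $SL_3(\mathbb C)$ and $SL_2(\mathbb C)$. Both have Euler characteristic zero and trivial monodromy in cohomology.

### 6.4. Example.

It is not enough either that the vanishing cycles form an intersection complex.

Let $f=z(y^2-xz)$. Its critical locus is the $x$-axis, and away from $0$ it is a product of type $A_3$. The Milnor fibre at $0$ is $\{f=1\}\simeq\mathbb C^*\times\mathbb C$, which has no cohomology in degree $2$. By duality, the vanishing cycles are the intermediate extension of a local system on the punctured axis.

This local system is not constant. The rank of the Hessian of $f$ drops at the origin, so $f$ is not a product there.

### 6.5. Example.

The germ $xy(x-y)\big(x-(2+t)y\big)$ on $\mathbb C^3$ satisfies the standard hypotheses. It is nowhere a product, because the cross-ratio of the four lines varies with $t$. So without the assumptions of Theorems 1 to 3, only the smoothness of $\Sigma$ can be expected.
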